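\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\half}{\tfrac12}
\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\fB}{\mathfrak B}\newcommand{\fC}{\mathfrak C}\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fc}{\mathfrak c}\newcommand{\fh}{\mathfrak h}\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}\newcommand{\fz}{\mathfrak z}
\newcommand{\fco}{\mathfrak{co}}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\rd}{\mathrm d}\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Submaximal conformal symmetry superalgebras]{Submaximal conformal symmetry superalgebras for Lorentzian manifolds with extended supersymmetry}
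\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the submaximal conformal symmetry superalgebras of Lorentzian manifolds in dimensions three to six, for every superconformal algebra in Nahm's list and an arbitrary, possibly non-abelian, R-symmetry gauge field. We find their dimension, classify the backgrounds which realise it and compute the superalgebras. We also obtain a sharp bound on the odd part alone. In dimension four or more, a background that is not flat preserves at most one quarter of the supersymmetries, and the submaximal backgrounds are certain homogeneous plane waves. In dimension three, with R-symmetry $\fso(N)$ and $N\geq2$, it preserves at most $N+2$ of the $4N$ supersymmetries. For $N=2$ the submaximal dimension is $(5|4)$, which exceeds the value $(5|2)$ in the literature.
\end{abstract}
\maketitle
\tablecontents

\section{Introduction}

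Supersymmetric field theories can be placed on a curved manifold by coupling them to a fixed supergravity background \cite{FS}. For a superconformal theory, the basic background fields are a conformal class $[g]$ and a gauge field $A$ for the R-symmetry $\cR$. The supersymmetry parameters are twistor spinors charged under $A$ \cite{CKMTZ,HTZ}. Together with conformal Killing vectors and R-symmetries, they may form a \emph{conformal symmetry superalgebra} $\cS=\cB\oplus\cF$ \cite{dMH,dM}. We call a background \emph{flat} if $g$ is locally conformally flat and $A$ has zero curvature. Locally, a flat background realises one of the superalgebras $\cS_{\max}$ of Nahm \cite{Nahm}, listed in Table~\ref{tab:Nahm}.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}\hline
$d$&$3$&$4$ $(N\neq4)$&$4$ $(N=4)$&$5$ $(N=1)$&$6$\\\hline
$\cR$&$\fso(N)$&$\mathfrak u(N)$&$\fsu(4)$&$\mathfrak{sp}(1)$&$\mathfrak{sp}(N)$\\\hline
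$\cS_{\max}$&$\mathfrak{osp}(N|4)$&$\fsu(2,2|N)$&$\mathfrak{psu}(2,2|4)$&$\mathfrak f(4)$&$\mathfrak{osp}(6,2|N)$\\\hline
$q$&$2N$&$4N$&$16$&$8$&$8N$\\\hline
\end{tabular}\vspace{.2cm}
\caption{The flat models. The odd part of $\cS_{\max}$ has real dimension $2q$.}\label{tab:Nahm}
\end{table}

The largest dimension of $\cS$ on a background that is not flat is called \emph{submaximal}. It was studied by de Medeiros \cite{dM} for $d=3$ with $N\leq2$ and for $d=4$ with $N=1$, the cases in which $\cR$ is abelian. That work builds on the solution of the same problem for conformal Killing vectors \cite{KT,DT}. It also uses classifications of metrics that are special to three and four dimensions.

Several related results are known. Lischewski showed, in any signature, that more than three quarters of the maximal number of uncharged twistor spinors forces conformal flatness \cite{Lis1}, and derived integrability conditions for twistor spinors with abelian charge \cite{Lis2}. Conformally homogeneous Lorentzian spaces with essential conformal symmetry are conformally flat or conformal to plane waves \cite{AG,LMZ}. In three dimensions, the maximally supersymmetric backgrounds of $N=2$ Poincar\'e supergravity have been classified \cite{CDFK,KLRST,Mou}, most recently by means of Spencer cohomology \cite{dMF}. To our knowledge, the submaximal problem has remained open for every non-abelian $\cR$, and hence for all $d>4$.

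Our aim is to solve it for every column of Table~\ref{tab:Nahm}. Two of the families in the answer have $A=0$ and a pp-wave metric
\begin{equation}\label{eq:pp}
g=2\,\rd u\,\rd v+H(u,x)\,\rd u^2+|\rd x|^2,\qquad x\in\RR^{d-2}.
\end{equation}
The first, denoted $\mathsf P_\pm$, has $d=3$ and $H=\pm x^{-2}$. The second, denoted $\mathsf{PW}$, has
\begin{equation}\label{eq:PW}
H=x^T\mathrm e^{u\Omega}h_0\,\mathrm e^{-u\Omega}x\quad(d=4),\qquad
H=h_1x_1^2+h_2(x_2^2+\dots+x_{d-2}^2)\quad(d=5,6).
\end{equation}
Here $\Omega\in\fso(2)$, the constant symmetric matrix $h_0$ is not a multiple of the identity, and $h_1\neq h_2$ are real numbers. The third family $\mathsf M_s$, $s\in\RR$, consists of three-dimensional warped geometries with a non-flat gauge field in $\fso(2)\subset\fso(N)$. It is given in \eqref{eq:Ms} and \eqref{eq:M0}.

\begin{table}[h]
\begin{tabular}{|c|c||c||c|c|}\hline
$d$&$N$&Largest $\dim\cF$&Submaximal $\dim\cS$&Backgrounds\\\hline\hline
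$3$&$1$&$1$&$(4|1)$&$\mathsf P_\pm$\\
$3$&$2$&$4$&$(5|4)$&$\mathsf M_s$\\
$3$&$3$&$5$&$(7|3)$, $(5|5)$&$\mathsf P_\pm$, $\mathsf M_0$ respectively\\
$3$&$\geq4$&$N+2$&$(4+\half N(N-1)\,|\,N)$&$\mathsf P_\pm$\\\hline
$4$&any&$2N$&$(7+\dim\cR\,|\,2N)$&$\mathsf{PW}$\\
$5$&$1$&$4$&$(13|4)$&$\mathsf{PW}$\\
$6$&any&$4N$&$(14+N(2N+1)\,|\,4N)$&$\mathsf{PW}$\\\hline
\end{tabular}\vspace{.2cm}
\caption{Sharp bounds for backgrounds that are not flat. All dimensions are real.}\label{tab:main}
\end{table}

Let $\cS=\cB\oplus\cF$ be a conformal symmetry superalgebra of a connected background that is not flat. We prove the following.
\begin{itemize}
\item[(A)] $\dim\cF$ is at most the number in the third column of Table~\ref{tab:main}. This bound is attained.
\item[(B)] $\dim\cB+\dim\cF$ is at most the total dimension in the fourth column. The backgrounds in the fifth column attain this bound. Any background which attains it is locally equivalent to one of them, on a dense open subset of the set where it is not flat, and has the same superalgebra.
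\end{itemize}
Equivalence here means conformal isometry combined with a gauge transformation. The superalgebras are given in sections \ref{sec:Ms}, \ref{sec:3dS} and \ref{sec:4dS}. One step of the proof holds in every dimension. In Lorentzian signature it lowers the fraction $\frac34$ of \cite{Lis1} to its optimal value $\frac14$, even in the presence of a gauge field.
\begin{itemize}
\item[(C)] On a connected Lorentzian spin manifold with $d\geq4$ that is not conformally flat, consider twistor spinors valued in any Hermitian bundle with unitary connection. The dimension of the space of solutions is at most half the rank of the twisted spinor bundle.
\end{itemize}

For $d=4$, $N=1$ we recover the geometries of \cite{dM}. For $d=3$ our results amend that paper, which gives $(5|2)$ for $N=2$ and excludes four conformal Killing vectors when $A=0$. The backgrounds $\mathsf M_s$ and $\mathsf P_\pm$ satisfy its hypotheses locally and exceed these values. The geometries themselves are known: $\mathsf M_s$ occurs in Poincar\'e supergravity \cite{KLRST,Mou,dMF}, and $\mathsf P_\pm$ is conformal to null warped AdS$_3$ (see \cite{Chow}). What is new is the bounds and the completeness of the list. As in \cite{dM}, the only background fields are $g$ and $A$, so the further auxiliary fields of extended conformal supergravity are not considered.

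\section{Conformal Killing vectors}\label{sec:CKV}

Let $(M,g)$ be a connected Lorentzian spin manifold of dimension $d\geq3$. We identify vectors with one-forms and use the conventions of \cite[Appendix A]{dM} for the Weyl, Schouten and Cotton--York tensors $W$, $K$ and $C$. By \emph{conformal curvature} we mean $W$ if $d\geq4$ and $C$ if $d=3$. The Lie algebra of conformal Killing vectors, $\mathcal L_Xg=-2\sigma_Xg$, is denoted by $\fC$. Each of its elements is determined by its $2$-jet at one point.

A null frame $(\ell,n,e_a)$ has $\ell$ and $n$ null, $g(\ell,n)=1$, and $e_1,\dots,e_{d-2}$ orthonormal and orthogonal to both. Let $B$ be the boost with $B\ell=\ell$ and $Bn=-n$. Let $\fn$ be the span of the null rotations $\ell\wedge e_a$. By the representation theory of $\fsl(2,\RR)$, a tensor annihilated by $\fn$ has no component of negative $B$-weight.

We need two results from \cite{KT,DT}. First, if $g$ is not conformally flat then
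\begin{equation}\label{eq:cd}
\dim\fC\leq c_d,\qquad c_3=4,\qquad c_d=4+\tbinom{d-1}{2}\quad(d\geq4).
\end{equation}
Second, let $d\geq4$ and consider the annihilator in $\fco(d-1,1)$ of a non-zero Weyl tensor with one index raised. Its dimension is at most $c_d-d$. In the case of equality it projects isomorphically onto a subalgebra $(\RR\oplus\fso(d-3))\ltimes\fn$ of the stabiliser of a null line $\RR\ell$ \cite[Theorem 1.3]{DT}.

For a subalgebra $\fc\subset\fC$, the linear isotropy at $p$ is
\[
\fh_p=\{-\nabla X(p)\mid X\in\fc,\ X(p)=0\}\subset\fco(T_pM).
\]
Suppose that $\fc$ annihilates a nowhere vanishing tensor field $\tau$ with $k>0$ more lower than upper indices. Suppose also that the map sending $X\in\fc$ to its $1$-jet at $p$ has rank independent of $p$. The following argument is a direct version of the prolongation argument in \cite{KT}.

Let $X\in\fc$ be non-zero with vanishing $1$-jet at $p$, so that $z=\rd\sigma_X(p)\neq0$. Take a curve $p(t)$ through $p$ with velocity $Y$. By constancy of the rank, $X$ extends to a smooth family $X_t\in\fc$ with vanishing $1$-jet at $p(t)$. The derivative of this family at $t=0$ vanishes at $p$ and contributes to $\fh_p$ the element $\nabla_Y\nabla X$. Up to sign, this is
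\[
E_Y:\ Z\mapsto g(z,Y)Z+g(z,Z)Y-g(Y,Z)z .
\]
If $z$ is not null then $E_z$ is a non-zero dilation, which cannot annihilate $\tau$. If $z=\ell$ is null then the $E_{e_a}$ span $\fn$ and $E_n=1-B$. Then $\tau$ is annihilated by $\fn$ and has $B$-weight $-k$, which is again impossible. Therefore
\begin{equation}\label{eq:rigid}
\text{every $X\in\fc$ is determined by its $1$-jet at $p$, and }\dim\fc\leq d+\dim\fh_p .
\end{equation}

\section{Charged twistor spinors}\label{sec:TS}

Each column of Table~\ref{tab:Nahm} provides two real modules $\Sigma$ and $\Sigma'$ of $\fso(d-1,1)\oplus\cR$, both of dimension $q$. For $d=3,4,5,6$, the module $\Sigma$ consists respectively of Majorana spinors valued in $\RR^N$, chiral spinors valued in $\CC^N$, symplectic Majorana spinors and chiral symplectic Majorana spinors. Clifford multiplication $\bm X$, with $\bm X^2=g(X,X)$, commutes with $\cR$ and exchanges $\Sigma$ with $\Sigma'$.

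There is an invariant pairing $\langle\epsilon,\eta\rangle$ of $\Sigma$ with $\Sigma'$. The forms $\langle\epsilon,\bm X\epsilon'\rangle$ and $\langle\bm X\eta,\eta'\rangle$ are symmetric, and are definite for timelike $X$. Hence the vector $\xi_\epsilon$ defined by
\[
g(\xi_\epsilon,X)=\langle\epsilon,\bm X\epsilon\rangle
\]
is causal and non-zero whenever $\epsilon\neq0$. For null $\ell$, the kernel of $\bm\ell$ in $\Sigma$ has dimension $q/2$. This section uses only these properties. They also hold, in any dimension, for Dirac spinors valued in a Hermitian vector space.

Let $A$ be an $\cR$-connection with curvature $F$, and write $D=\nabla+A$. The space $\fZ$ of charged twistor spinors consists of the sections of $\Sigma$ which obey
\begin{equation}\label{eq:TS}
D_X\epsilon=\bm X\eta,\qquad\eta=\tfrac1d\bm D\epsilon .
\end{equation}
For $\epsilon\in\fZ$ we have $g(\nabla_Y\xi_\epsilon,X)=2\langle\epsilon,\bm X\bm Y\eta\rangle$, so $\xi_\epsilon\in\fC$. In particular, $\epsilon$ vanishes identically if it vanishes on an open set. Define $\lambda(X)=D_X\eta-\half\bm K(X)\epsilon$. Differentiating \eqref{eq:TS} and skewsymmetrising gives
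\begin{equation}\label{eq:int}
\left(\half\bm W(X,Y)+F(X,Y)\right)\epsilon=\bm Y\lambda(X)-\bm X\lambda(Y),
\end{equation}
where $\bm K(X)=X^\mu K_{\mu\nu}\bm\Gamma^\nu$ and $\bm W(X,Y)=\half X^\mu Y^\nu W_{\mu\nu\rho\sigma}\bm\Gamma^{\rho\sigma}$.

Let $d\geq4$, and suppose that at some point $\epsilon\neq0$ solves \eqref{eq:int} and $\bm\ell\epsilon=0$. The matrix $\Psi_{ab}=W(\ell,e_a,\ell,e_b)$ is symmetric and traceless. Put $(X,Y)=(\ell,e_a)$ in \eqref{eq:int} and multiply by $\bm\ell$. The gauge field drops out because it commutes with $\bm\ell$, leaving
\[
\sum_b\Psi_{ab}\,\bm e_b\epsilon=-\bm e_a\bm\ell\lambda(\ell).
\]
Multiplying by $\bm e_a$ and summing over $a$ gives $\bm\ell\lambda(\ell)=0$. A non-zero spacelike vector acts invertibly, so
\begin{equation}\label{eq:Psi}
\Psi_{ab}=0 .
\end{equation}
For $d=4$ and abelian $A$, this is the condition $\Psi_0=0$ of \cite{CM}.

The Weyl tensors which obey \eqref{eq:Psi} for every $\ell$ form a proper invariant subspace of a real irreducible module, so they vanish. If $W(p)\neq0$, there is therefore a null $\ell$ for which $\ker\bm\ell$ contains no non-zero value $\epsilon(p)$ with $\epsilon\in\fZ$. These values span a space of dimension at most $q/2$. Comparing with $\ker\bm\ell$ in this way is an idea taken from the homogeneity theorem \cite{FH}.

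Now restrict to a connected open set on which \eqref{eq:rigid} applies with $\fc=\fC$ and $\tau=W$. If $\epsilon(p)=0$ then $\xi_\epsilon$ has vanishing $1$-jet at $p$, so $\xi_\epsilon$ and $\epsilon$ vanish identically. Thus $\dim\fZ\leq q/2$, which is statement (C). The parallel spinors of a pp-wave show that it is sharp.

\section{Conformal symmetry superalgebras and gauged R-symmetry}\label{sec:CSS}

\subsection{Brackets}

Let $\fB$ be the Lie algebra of infinitesimal automorphisms of $([g],A)$. It consists of the pairs $(X,\rho)$, with $X\in\fC$ and $\rho$ a section of the adjoint bundle, such that $\iota_XF=D\rho$. It acts on $\fZ$ by
\begin{equation}\label{eq:BF}
[(X,\rho),\epsilon]=D_X\epsilon+\tfrac14(\nabla_\mu X_\nu)\bm\Gamma^{\mu\nu}\epsilon+\half\sigma_X\epsilon+\rho\,\epsilon .
\end{equation}
From now on $\fc$ denotes the image of $\fB$ in $\fC$, and $\fz$ the kernel. The elements of $\fz$ are parallel, so $\fz$ embeds in the centraliser in $\cR$ of the values of $F$ at any point.

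The odd--odd bracket of \cite{dMH,dM} is the polarisation of
\begin{equation}\label{eq:FF}
[\epsilon,\epsilon]=(\xi_\epsilon,\,2r(\epsilon,\eta)).
\end{equation}
Here $r(\epsilon,\eta)\in\cR$ is the image of the functional $T\mapsto\langle T\epsilon,\eta\rangle$ under an equivariant map $\cR^*\to\cR$, normalised as in $\cS_{\max}$. The normalisation will matter only for $d=3$. Invariance of the pairing makes both $r(\epsilon,\bm X\epsilon')$ and $r(\bm X\eta,\eta')$ skewsymmetric. Differentiating $r(\epsilon,\eta)$, we see that \eqref{eq:FF} lies in $\fB$ if and only if
\begin{equation}\label{eq:close}
F(\xi_\epsilon,X)=2r(\epsilon,\lambda(X))\qquad\text{for all }X.
\end{equation}

By a \emph{conformal symmetry superalgebra} we mean any graded subspace $\cB\oplus\cF\subset\fB\oplus\fZ$ which is a Lie superalgebra under these brackets. We do not require $\cB$ to contain all of $\fC$ or $\cR$, nor $\cF$ to be all of $\fZ$, so our bounds cover the superalgebras of \cite{dMH,dM}. The components of the Jacobi identity with an even argument hold because the brackets are conformally and gauge invariant. In examples, it remains to check \eqref{eq:close} and $[[\epsilon,\epsilon],\epsilon]=0$.

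Restriction to a connected open set is injective on $\fB$ and $\fZ$. Consider any open set on which the background is not flat. It contains a contractible open set with the following properties.
\begin{itemize}
\item Each of $F$ and the conformal curvature vanishes everywhere or nowhere, and they do not both vanish.
\item The spaces $\fB$ and $\fZ$ do not grow under further restriction.
\item The rank assumption of section~\ref{sec:CKV} holds for $\fc$.
\end{itemize}
It suffices to prove (A) and (B) on such sets. We assume that $M$ is one, and shrink it when convenient.

Then \eqref{eq:rigid} applies, with $\tau$ equal to $W$, $C$ or $Q=-\tr(F\otimes F)$. Since $\xi_\epsilon\in\fc$ for $\epsilon\in\cF$, the last argument of section~\ref{sec:TS} shows that evaluation at $p$ is injective on $\cF$. We write $\cF_p\subset\Sigma$ for its image.

\subsection{The odd part}\label{sec:odd}

It remains to bound $\dim\cF$ when $W=0$, which includes all of $d=3$. Suppose first that $F\neq0$. The null rotations span $\fso(d-1,1)$, so there is a null frame at $p$ in which the elements $T_a=F(\ell,e_a)\in\cR$ have $T_1\neq0$. We shall use
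\begin{equation}\label{eq:split}
\dim\cF=\dim(\cF_p\cap\ker\bm\ell)+\dim\bm\ell\cF_p,\qquad\dim\bm\ell\cF_p\leq q/2 .
\end{equation}

Let $\epsilon\in\cF_p\cap\ker\bm\ell$ be non-zero. The causal vector $\xi_\epsilon$ is orthogonal to $\ell$, so $\xi_\epsilon=\kappa\ell$ with $\kappa\neq0$. Multiply \eqref{eq:int} by $\bm\ell$ and take $(X,Y)$ to be $(\ell,e_a)$, $(\ell,n)$ and $(e_a,e_b)$ in turn. This gives
\[
\bm\ell\lambda(\ell)=0,\qquad\lambda(\ell)=0,\qquad\bm e_a\bm\ell\lambda(e_b)=\bm e_b\bm\ell\lambda(e_a).
\]
Equation \eqref{eq:int} itself now gives $T_a\epsilon=-\bm\ell\lambda(e_a)$. Since $2\epsilon=\bm\ell\bm n\epsilon$, skewsymmetry gives $2r(\epsilon,\lambda(e_a))=-r(\bm\ell\lambda(e_a),\bm n\epsilon)$. With \eqref{eq:close}, we obtain
\begin{equation}\label{eq:key}
\bm e_aT_b\epsilon=\bm e_bT_a\epsilon,\qquad\kappa\,T_a=r(T_a\epsilon,\bm n\epsilon).
\end{equation}

Let $d\geq5$. For $a\neq b$, the first equation says that $\bm e_aT_a\epsilon=-\bm e_bT_b\epsilon$, with no sum. There are at least three indices, so every $T_a\epsilon$ vanishes. The second equation then contradicts $T_1\neq0$. Hence $\cF_p\cap\ker\bm\ell=0$ and $\dim\cF\leq q/2$.

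Let $d=4$. Then $\ker\bm\ell=o\otimes\CC^N$ for a chiral spinor $o$. After reversing $e_2$ if necessary, $\chi=e_1+ie_2$ annihilates $o$. Both $\bm\ell$ and $\bm\chi$ map $\Sigma'$ into $\ker\bm\ell$. The matrix $\Phi=T_1+iT_2$ is non-zero because the $T_a$ are antihermitian. By \eqref{eq:int} with $(X,Y)=(\ell,\chi)$, it annihilates $\bm\ell\cF_p$, so $\dim\bm\ell\cF_p\leq2N-2$.

For $\epsilon=o\otimes\mathsf v$, the equations \eqref{eq:key} become
\[
\Phi\mathsf v=0,\qquad\kappa\,T_a=\alpha_1(T_a\mathsf v\mathsf v^\dagger+\mathsf v\mathsf v^\dagger T_a)+\alpha_2(\mathsf v^\dagger T_a\mathsf v)\bm1,
\]
for some constants $\alpha_1,\alpha_2$. Together they give $\kappa\Phi=\alpha_1\mathsf v\mathsf v^\dagger\Phi$, so $\mathsf v$ spans the image of $\Phi$. Thus $\dim(\cF_p\cap\ker\bm\ell)\leq2$, and \eqref{eq:split} gives $\dim\cF\leq2N=q/2$.

If $F$ takes values in the centre of $\cR$ then $\Phi$ is invertible. The relations $\Phi\bm\ell\epsilon=0$ and $\Phi\mathsf v=0$ used only \eqref{eq:int} without its Weyl term. So, for $d=4$ and any solution of \eqref{eq:int},
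\begin{equation}\label{eq:central}
F\neq0\text{ central and }\bm W(X,Y)\epsilon=0\text{ for all }X,Y\quad\Longrightarrow\quad\epsilon=0 .
\end{equation}

Let $d=3$. Now $\epsilon=o\otimes\mathsf v$ with $\mathsf v\in\RR^N$, and \eqref{eq:key} says that $T_1$ is proportional to $T_1\mathsf v\wedge\mathsf v$. Hence $T_1$ has rank two and $\mathsf v$ lies in its image. By \eqref{eq:split},
\begin{equation}\label{eq:3odd}
\dim\cF\leq N+2,\qquad\text{and }\dim\cF\leq N\text{ unless $T_1$ has rank two.}
\end{equation}

The only case left is $d=3$ with $F=0$ and $C\neq0$. Here every twistor spinor obeys $C_{\mu\nu\rho}\bm\Gamma^\rho\epsilon=0$ \cite[section 3]{dM}. So $\cF_p$ lies in the kernel of a non-zero vector, and $\dim\cF\leq N$. This proves all the upper bounds in (A).

\section{$d=3$}

\subsection{Majorana spinors}\label{sec:Maj}

Define a cross product by $\bm X\bm Y=g(X,Y)+\bm{X\times Y}$. In Lorentzian signature it obeys
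\[
X\times(Y\times Z)=g(X,Y)Z-g(X,Z)Y .
\]
The bilinear $\ol\varphi\psi$ is skewsymmetric, $\ol\varphi\bm\Gamma^\mu\psi$ is symmetric, and the Fierz identity reads
\begin{equation}\label{eq:Fierz}
(\ol\varphi\bm\Gamma^\mu\psi)\bm\Gamma_\mu=2\psi\ol\varphi-\ol\varphi\psi .
\end{equation}
With $i,j=1,\dots,N$, the bracket $[\epsilon,\epsilon]=(\xi,\rho)$ is
\[
\xi^\mu=\ol\epsilon^i\bm\Gamma^\mu\epsilon^i,\qquad\rho^{ij}=2(\ol\epsilon^i\eta^j-\ol\epsilon^j\eta^i).
\]
To confirm the normalisation, note that \eqref{eq:BF} gives
\[
[[\epsilon,\epsilon],\epsilon]^j=\bm\xi\eta^j+(\ol\epsilon^i\bm\Gamma^\mu\eta^i)\bm\Gamma_\mu\epsilon^j-(\ol\epsilon^i\eta^i)\epsilon^j+\rho^{ji}\epsilon^i .
\]
By \eqref{eq:Fierz}, the first three terms add up to $\rho^{ij}\epsilon^i$. So this component of the Jacobi identity always holds.

Write $F(X,Y)=g(f,X\times Y)$, with $f$ an $\fso(N)$-valued vector. The unique solution of \eqref{eq:int} is $\lambda(X)=\half\bm f\bm X\epsilon$, and \eqref{eq:close} becomes
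\begin{equation}\label{eq:3close}
F(\xi,X)^{ij}=\ol\epsilon^i\bm f^{jk}\bm X\epsilon^k-\ol\epsilon^j\bm f^{ik}\bm X\epsilon^k .
\end{equation}
For $N=2$ this is an identity, so $\fB\oplus\fZ$ is itself a conformal symmetry superalgebra.

\subsection{Isotropy of the gauge field}

Let $F\neq0$, and let $U$ be the space of two-forms spanned by its components at $p$. The tensor $Q$ is a positive definite element of $S^2U$, so $\fh_p$ acts on $U$ by infinitesimal rotations. An element $t+w\times$ of $\fco(2,1)$ acts on two-forms, identified with vectors, as $-2t+w\times$.

Suppose $\dim U\geq2$. For $w\neq0$ the eigenspaces of $w\times$ are lines, so $\fh_p$ acts faithfully on $U$. It is then a subalgebra of $\fso(3)$ which embeds in $\fco(2,1)$, so $\dim\fh_p\leq1$. The same bound holds if $U$ is a non-null line. If $U$ is a null line, its annihilator has dimension two and contains an element with eigenvalues $3,1,-1$ on $T_pM$.

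By \eqref{eq:rigid}, $\dim\fc\leq5$. If equality holds then the last case occurs at every point, and $F=\omega\otimes T$ with $T$ of unit norm. The semidefinite form $\tr(DT\otimes DT)$ is annihilated by the element with eigenvalues $3,1,-1$, so it vanishes and $T\in\fz$. Thus, for $F\neq0$,
\begin{equation}\label{eq:3even}
\dim\fc\leq5,\qquad\text{and }\dim\fc\leq4\text{ if }\fz=0 .
\end{equation}

\subsection{Four charged twistor spinors}\label{sec:Ms}

Let $N=2$ and $F\neq0$. Put $\psi=\epsilon^1+i\epsilon^2$, so that $D=\nabla-iA$ and $F=\rd A$ for a real one-form $A$. The space $\fZ$ is complex, so its real dimension is $0$, $2$ or $4$. Suppose that it is $4$.

A complex basis $\psi_1,\psi_2$ of $\fZ$ is then pointwise independent. Use a Weyl transformation and a gauge transformation to set $\ol\psi_1\psi_2=1$. There are a complex function $\nu$ and a complex vector field $V$ such that $D_X\psi=\bm X(\nu+\bm V)\psi$ for all $\psi\in\fZ$. Constancy of $\ol\psi_1\psi_2$ gives $V=-iA$, so
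\begin{equation}\label{eq:Theta}
\nabla_X\psi=\bm\Theta(X)\psi,\qquad\Theta(X)=\nu X+iA\times X .
\end{equation}

Write $\nabla_XA=PX+\varpi\times X$ with $P$ symmetric, and let $G=\Ric-\half Rg$ be the Einstein tensor. The curvature of $\nabla$ on spinors is Clifford multiplication by $-\half G(Z)$, where $Z=X\times Y$. So \eqref{eq:Theta} has two independent solutions precisely when
\begin{align*}
-\half G(Z)&=(\nabla_X\Theta)(Y)-(\nabla_Y\Theta)(X)-2\,\Theta(X)\times\Theta(Y)\\
&=(\rd\nu+i\varpi-2i\nu A)\times Z+i(\tr P-P)Z-2\nu^2Z-2g(A,Z)A .
\end{align*}
Put $\nu=\nu_1+i\nu_2$. Separating real from imaginary parts, and symmetric from skewsymmetric parts, gives
\begin{equation}\label{eq:flat}
\rd\nu_1=-2\nu_2A,\qquad\varpi=2\nu_1A-\rd\nu_2,\qquad P=2\nu_1\nu_2,\qquad G=4(\nu_1^2-\nu_2^2)g+4A\otimes A .
\end{equation}

Applying \eqref{eq:BF} to $\ol\psi_1\psi_2=1$ shows that $\sigma_X$ is the real part of the trace of $(X,\rho)$ on $\fZ\cong\CC^2$. So every $X\in\fc$ is homothetic. Since $\nu$ scales as an inverse length, $X(\nu)=\sigma_X\nu$. The vectors $\xi_\epsilon\in\fc$ span each tangent space, so $\nu$ either vanishes or has constant phase.

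If $\nu_2\neq0$ then $\nu_1/\nu_2$ is constant, and the first equation in \eqref{eq:flat} makes $A$ closed. Hence $\nu_2=0$, the function $\nu_1$ is constant, and $f=4\nu_1A\neq0$. Rescaling $g$, and reversing the orientation if necessary, we may take $\nu_1=\half$. Then \eqref{eq:flat} reduces to
\begin{equation}\label{eq:warped}
\nabla_XA=A\times X,\qquad G=g+4A\otimes A,\qquad A\neq0 .
\end{equation}
Conversely, \eqref{eq:warped} implies $\dim\fZ=4$. The number $s=g(A,A)$ is constant, and is an invariant of the background.

The metric connection $\nabla_XY+X\times Y$ preserves $A$. Its torsion and curvature are built from $g$, $A$ and the volume form, so they are parallel. By \cite[Chapter VI, Theorem 7.4]{KN}, any orientation-preserving isometry of tangent spaces which matches the vectors $A$ extends to a local isomorphism. Therefore $s$ determines the background locally, and there are four Killing vectors which preserve $A$. The dual of the Cotton--York tensor is a non-zero multiple of $3A\otimes A-sg$. By \eqref{eq:cd}, these four vectors span $\fC$, and $\dim\fB=5$.

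Every value of $s$ occurs. For $s\neq0$, take
\begin{equation}\label{eq:Ms}
\mathsf M_s:\qquad g=\operatorname{sgn}(s)\,\theta^2+g_2,\qquad\rd\theta=2\,\mathrm{vol}_2,\qquad A=\sqrt{|s|}\,\theta .
\end{equation}
Here $\theta$ is a connection form over a surface whose metric $g_2$ has constant curvature $-4(1+s)$. The surface is Lorentzian if $s>0$ and Riemannian if $s<0$. The Ricci tensor has eigenvalue $-2$ along the fibre and $-2-4s$ orthogonal to it, as \eqref{eq:warped} requires. For $s=0$, take
\begin{equation}\label{eq:M0}
\mathsf M_0:\qquad g=x^{-2}\left(2\,\rd u\,\rd v-x^{-2}\rd u^2+\rd x^2\right),\qquad A=x^{-2}\rd u ,
\end{equation}
which has $\Ric=-2g+4A\otimes A$. In both cases $A$ is a Killing vector with $\rd A=2\,\iota_A\mathrm{vol}$ for a suitable orientation, which is the first equation in \eqref{eq:warped}.\footnote{For $s<-1$, $s=-1$ and $-1<s<0$, these metrics belong to the classes IV.6, IV.4 and IV.5 of \cite{dM} respectively. For $s\neq-1$, the parameter used there is $a^2=1/|1+s|$.}

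To compute the superalgebra, describe an element of $\fB$ by the values $(X,w,\rho)$ at $p$, where $\nabla_YX=w\times Y$. Then $\fB$ is spanned by
\[
L_y=(y,-y,-g(A,y))\quad(y\in T_pM),\qquad J=(0,0,1),\qquad\zeta=(A,A,-s).
\]
Identify $\fZ$ with $\CC^2$ by evaluation at $p$. Put $\xi^\mu=\ol{\psi^*}\bm\Gamma^\mu\psi$ and $im=\ol{\psi^*}\psi$. With $\eta=(\half-i\bm A)\psi$, the bracket \eqref{eq:FF} has the values $(\xi,-\xi-2mA,m-2g(A,\xi))$. Using \eqref{eq:BF}, the non-zero brackets are
\begin{equation}\label{eq:MsS}
\begin{gathered}
{}[L_y,L_{y'}]=2L_{y\times y'}+2g(A,y\times y')(L_A-\zeta),\qquad[L_y,\psi]=(\bm y+i\bm{A\times y})\psi,\\
[J,\psi]=-i\psi,\qquad[\psi,\psi]=L_{\xi+mA}+(m-g(A,\xi))J-m\zeta .
\end{gathered}
\end{equation}

If $s\neq-1$ then $[\fZ,\fZ]$ is complementary to the central element $\zeta$. It acts on $\CC^2$ as the unitary algebra of the Hermitian form $m-g(A,\xi)$, which is definite for $s<-1$ and indefinite for $s>-1$. Thus
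\[
\cS\cong\fsu(2|1)\oplus\RR\quad(s<-1),\qquad\cS\cong\fsu(1,1|1)\oplus\RR\quad(s>-1).
\]
At $s=-1$ the brackets \eqref{eq:MsS} define a common contraction of these two superalgebras.

\subsection{Conformal symmetry superalgebras}\label{sec:3dS}

Let $\fq_k$ denote the Lie superalgebra with even part $\RR\zeta\oplus\fso(k)$ and odd part $\RR^k$, in which $\zeta$ is central and $[\mathsf v,\mathsf v]=|\mathsf v|^2\zeta$.

\subsubsection{Flat gauge field}
If $F=0$ then \eqref{eq:cd} and section~\ref{sec:odd} give
\begin{equation}\label{eq:ungauged}
\dim\cS\leq4+\dim\cR+N .
\end{equation}
Equality requires four conformal Killing vectors and a nowhere vanishing Majorana twistor spinor. The spinor makes $g$ locally conformal to a pp-wave (see \cite{Baum} and \cite[section 3]{dM}). By Appendix~\ref{sec:pp}, this pp-wave is $\mathsf P_\pm$.

Conversely, $\mathsf P_\pm$ has $\fC=\fsl(2,\RR)\oplus\RR\partial_v$ and a parallel spinor $o$ whose square is proportional to $\partial_v$. The algebra $\fC$ annihilates $o$. So $\cS\cong\fsl(2,\RR)\oplus\fq_N$, which attains \eqref{eq:ungauged}. This settles the case $N=1$.

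\subsubsection{Non-flat gauge field}
Let $N=2$. If $\dim\fZ\leq2$ then \eqref{eq:3even} gives $\dim\cS\leq8$. Otherwise the background is $\mathsf M_s$, whose superalgebra has dimension $9$. The bound \eqref{eq:ungauged} is $7$, so the submaximal backgrounds are exactly the $\mathsf M_s$.

For $N\geq3$, let the gauge field of $\mathsf M_0$ act on the first two components of $\RR^N$. The metric is conformal to $\mathsf P_-$, so it has an uncharged twistor spinor $o$, and $\bm Ao=0$. Hence $\fZ=\CC^2\oplus(o\otimes\RR^{N-2})$. The uncharged components drop out of both sides of \eqref{eq:3close}, because $f=2A$ is proportional to their square and annihilates them. So $\fB\oplus\fZ$ is a conformal symmetry superalgebra with $\dim\cF=N+2$, which completes (A) for $d=3$.

The bracket of a charged with an uncharged spinor has no vector part, so it lies in $\fz=\fso(2)\oplus\fso(N-2)$. It is also off-diagonal, so it vanishes. The superalgebra of $\mathsf M_0$ is therefore
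\begin{equation}\label{eq:M0S}
\cS\cong\fsu(1,1|1)\oplus\fq_{N-2}.
\end{equation}

Now take any background with $F\neq0$ and $N\geq4$. The codimension of $\fz$ in $\cR$ is at least the dimension of the adjoint orbit of $T_1$. This is at least $2$, and equals $2N-4\geq4$ if $T_1$ has rank two. In either case, \eqref{eq:3odd} and \eqref{eq:3even} give $\dim\cS\leq3+\dim\cR+N$. So only $\mathsf P_\pm$ is submaximal.

Finally let $N=3$, where the bound \eqref{eq:ungauged} is $10$. If $\fz=0$ then \eqref{eq:3odd} and \eqref{eq:3even} give $\dim\cS\leq9$. Otherwise $\fz=\fso(2)$ and $A$ reduces to this subalgebra. Then $\fZ=\fZ_{\mathrm{ch}}\oplus\fZ_0$, where $\fZ_{\mathrm{ch}}$ belongs to an $N=2$ background and $\fZ_0$ is uncharged.

For non-zero $\epsilon\in\cF\cap\fZ_0$, equation \eqref{eq:3close} gives $f\times\xi_\epsilon=0$. So $f$ is null and $\bm f\epsilon=0$. Hence $\dim\cF\leq\dim\fZ_{\mathrm{ch}}+1$, with equality only if $f$ is null. If $\dim\fZ_{\mathrm{ch}}\leq2$ then $\dim\cS\leq5+1+3=9$. Otherwise the background is $\mathsf M_s$ and $\dim\cS\leq4+1+5=10$, with equality only if $s=0$. By \eqref{eq:M0S}, $\mathsf M_0$ does attain this value, with dimension $(5|5)$. This proves (B) for $d=3$.

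\section{$d\geq4$}

We know that $\dim\cF\leq q/2$. We shall show that $\dim\fB\leq c_d+\dim\cR$, and then find the backgrounds which attain both bounds.

\subsection{Orbits of two-forms}

Let $\omega$ be a non-zero two-form, regarded as an element of $\fso(d-1,1)$, and write $\fco=\fco(d-1,1)$. If $\omega$ is nilpotent then it is a null rotation $\ell\wedge e$. These form an orbit of dimension $2d-4$, which is invariant under scaling.

Otherwise $\omega$ has a pair of opposite non-zero eigenvalues, each of some multiplicity $k$. In Lorentzian signature $2k<d$, since a real eigenvalue is simple and imaginary eigenvalues belong to a spacelike subspace. The complexified centraliser of $\omega$ lies in $\mathfrak{gl}(k)\oplus\fso(d-2k)$, whose codimension is
\[
k(2d-3k-1)=2d-4+(k-1)(2d-3k-4)\geq2d-4 .
\]
Scaling changes the eigenvalues, so it adds one more dimension to the orbit. Thus $\dim(\fco\cdot\omega)\geq2d-4$, with equality only for null rotations.

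\subsection{Conformally flat metrics}

Let $W=0$ and $F\neq0$. By \eqref{eq:rigid}, the elements of $\fB$ with $X(p)=0$ embed in the annihilator of $F(p)$ in $\fco\oplus\cR$. The orbit of $F(p)$ is at least as large as the $\fco$-orbit of any of its components. Therefore
\[
\dim\fB\leq d+\dim\fco+\dim\cR-(2d-4)=c_d+\dim\cR .
\]

Suppose equality holds. Then $\cR\cdot F\subset\fco\cdot F$, so the values of $F$ span an ideal of $\cR$. Moreover, all non-zero components of $F$ are null rotations with the same annihilator in $\fco$. The annihilator of $\ell\wedge e$ contains $\fso(d-3)\ltimes\fn$. The two-forms fixed by this algebra are the multiples of $\ell\wedge e$ if $d\geq5$, and the elements of $\ell\wedge\ell^\perp$ if $d=4$.

The ideal thus has dimension at most two. Since $\cR$ is compact, it is central. This forces $d=4$, and then $\cF=0$ by \eqref{eq:central}. So no conformally flat metric attains both bounds.

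\subsection{Conformal symmetry superalgebras}\label{sec:4dS}

Let $W\neq0$. By \eqref{eq:cd},
\[
\dim\fB=\dim\fc+\dim\fz\leq c_d+\dim\cR .
\]
Equality requires $\dim\fC=c_d$ and $\fz=\cR$. By Appendix~\ref{sec:pw}, the first condition makes $g$ locally conformal to a metric in the family $\mathsf{PW}$. The second makes $F$ central, so $F=0$ if $d=5,6$.

If $d=4$ and $F$ is central, each of the $N$ components of a non-zero $\epsilon\in\cF_p$ solves \eqref{eq:int} separately. Each non-zero component is a chiral spinor, so it is annihilated by a real null vector. By \eqref{eq:Psi}, this vector is a principal null direction. A plane wave has Petrov type N, so the vector is proportional to $\partial_v$, and $\bm W(X,Y)\epsilon=0$. Now \eqref{eq:central} gives $F=0$.

Conversely, take a metric in $\mathsf{PW}$ with $A=0$. By Appendix~\ref{sec:pw},
\[
\fB=\left((\RR\vartheta\oplus\RR l\oplus\fso(d-3))\ltimes\mathfrak{heis}_{d-2}\right)\oplus\cR .
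\]
Here $\vartheta=-v\partial_v-\half x\cdot\partial_x$ and $l=\partial_u+\Omega x\cdot\partial_x$, with $\Omega=0$ for $d\geq5$. The Heisenberg algebra has dimension $2d-3$ and centre $\RR\partial_v$.

The spinors annihilated by $\partial_v$ that are constant in the standard null frame are parallel. They form a space of dimension $q/2$, which is all of $\fZ$ by (C). As in \cite[Appendix D]{dM}, the Heisenberg algebra annihilates them and $\vartheta$ acts as $\half$. The elements $l$ and $\fso(d-3)$ act through the spin representation of their transverse rotations, and $\cR$ acts as it does on $\Sigma$.

Since $\eta=0$, the bracket $[\epsilon,\epsilon]$ is $\partial_v$ multiplied by a definite quadratic form in $\epsilon$. It lies in $\fB$ and annihilates $\fZ$. So $\fB\oplus\fZ$ is a conformal symmetry superalgebra of dimension $(c_d+\dim\cR\,|\,q/2)$. With $c_4=7$, $c_5=10$ and $c_6=14$, this completes the proof of (A) and (B).

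\appendix

\section{Conformal Killing vectors of pp-waves}\label{sec:pp}

Consider a metric \eqref{eq:pp} with nowhere vanishing conformal curvature, and write ${}'=\partial_u$. The curvature singles out the line of $\partial_v$, so every $X\in\fC$ preserves this line and its orthogonal complement. Hence $X^u=\gamma(u)$ and $\partial_vX^a=0$. The conformal Killing equations are
\begin{gather*}
\gamma'+\partial_vX^v=-2\sigma_X,\qquad\partial_aX^b+\partial_bX^a=-2\sigma_X\delta_{ab},\qquad\partial_aX^v+\partial_uX^a=0,\\
X(H)+2\gamma'H+2\partial_uX^v=-2\sigma_XH .
\end{gather*}
Differentiating them in $v$ shows that $\partial_vX^v$ is a constant $2c$. The first three equations then give
\[
X=\gamma\partial_u+\left(\beta+(\half\gamma'+c)x+\Omega x\right)\cdot\partial_x+\left(\alpha+2cv-\beta'\cdot x-\tfrac14\gamma''|x|^2\right)\partial_v ,
\]
where $\alpha$ and $\beta$ depend only on $u$, and $\Omega\in\fso(d-2)$ is constant. The last equation becomes
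\begin{equation}\label{eq:H}
X(H)+(\gamma'-2c)H+2\alpha'-2\beta''\cdot x-\half\gamma'''|x|^2=0 .
\end{equation}
For $d=3$ these formulae agree with \cite[Appendix B]{dM}. As noted there, $u$ can be reparametrised freely. The substitution
\begin{equation}\label{eq:reparam}
\rd\tilde u=\Lambda(u)^2\rd u,\qquad\tilde x=\Lambda x,\qquad\tilde v=v-\half|x|^2\Lambda'/\Lambda
\end{equation}
puts $\Lambda^2g$ in the form \eqref{eq:pp}, and it takes plane waves to plane waves.

Now let $d=3$ and $\dim\fC=4$. Put $\phi=\partial_x^2H$, so that $\partial_x\phi\neq0$. Two $x$-derivatives of \eqref{eq:H} give
\begin{equation}\label{eq:phi}
X(\phi)+2\gamma'\phi=\gamma''' .
\end{equation}
If $\gamma=0$ this reads $(\beta+cx)\partial_x\phi=0$, so $\beta=c=0$ and $\alpha$ is constant. Thus $X\mapsto\gamma\partial_u$ has kernel $\RR\partial_v$, and its image is a three-dimensional Lie algebra of vector fields on a line. By Lie's classification and \eqref{eq:reparam}, we may assume near a generic point that $\gamma$ ranges over the span of $1,u,u^2$. The relation $[\partial_v,X]=2c\,\partial_v$ makes $c$ a character of this $\fsl(2,\RR)$, so $c=0$.

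Work where $\phi\neq0$ and put $y=\phi/\partial_x\phi$. From \eqref{eq:phi} and its $x$-derivatives,
\[
X(y)=\half\gamma'y,\qquad X(\partial_xy)=0 .
\]
Take $\gamma=u-u_0$ and evaluate the first equation at $u=u_0$. It shows that $X^x\neq0$ and $\partial_xy\neq0$ there. So $\fC$ is transitive on the $(u,x)$-plane, and $\partial_xy$ is a non-zero constant $1/k$.

A $u$-dependent shift of $x$, compensated by a shift of $v$, now gives $y=x/k$. Then $\beta=0$ and $\phi=\phi_0(u)|x|^k$. Equation \eqref{eq:phi} for $\gamma=1,u$ shows that $\phi_0$ is constant and $k=-4$. Hence
\[
H=\mu x^{-2}+H_1(u)x+H_0(u),\qquad\mu\neq0 .
\]
The terms linear in $x$ in \eqref{eq:H} give $\gamma H_1'+\frac32\gamma'H_1=0$, so $H_1=0$. A shift of $v$ removes $H_0$, and a boost sets $\mu=\pm1$. Conversely, $H=\pm x^{-2}$ solves \eqref{eq:H} for $\beta=c=0$, any constant $\alpha$ and any quadratic $\gamma$. So the pp-waves with $\dim\fC=4$ are precisely $\mathsf P_\pm$, up to local conformal equivalence near generic points.

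\section{Plane waves in $d\geq4$}\label{sec:pw}

Let $W\neq0$ and $\dim\fC=c_d$, on a set where \eqref{eq:rigid} holds for $\fC$. We first show that $g$ is conformal to a plane wave. This is known for $d=4$ (see \cite{KeT}). The route through a Heisenberg algebra is the one used, under weaker hypotheses, in \cite{LMZ}.

By \eqref{eq:rigid} and the second result quoted in section~\ref{sec:CKV}, $\fC$ is transitive and $\fh_p$ is the whole annihilator of $W(p)$. The elements of $\fn$ are nilpotent and preserve the line of $W(p)$, so they annihilate it. Hence $W(p)$ has the top $B$-weight $2$, and $1+B\in\fh_p$.

This element has eigenvalues $0,1,2$ on $n,e_a,\ell$ respectively. It acts as $1$ on $\fn$ and as $0$ on $\fh_p/\fn$. Its generalised eigenspaces therefore define a grading
\[
\fC=\fC_0\oplus\fC_1\oplus\fC_2,\qquad\dim\fC_1=2(d-2),\qquad\fC_2=\RR\xi .
\]
The bracket $\fC_1\times\fC_1\to\fC_2$ vanishes on $\fn$ and pairs $\fn$ non-degenerately with $\fC_1/\fn$, so it is symplectic. Let $Y_a$ be a basis of a Lagrangian complement to $\fn$.

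The fields $\xi,Y_a$ commute and span $\ell^\perp$ at $p$. Since $\fC_2$ and $\fC_1\oplus\fC_2$ are ideals of a transitive algebra, $\xi$ is null and orthogonal to the $Y_a$ near $p$. Choose coordinates with $\xi=\partial_v$ and $Y_a=\partial_{y^a}$, and rescale $g$ so that $g_{uv}=1$. All components of $g$ then depend only on $u$. Shifting $y^a$ and $v$ by functions of $u$ gives the Rosen form $2\,\rd u\,\rd v+g_{ab}(u)\rd y^a\rd y^b$ of a plane wave. In Brinkmann coordinates this is \eqref{eq:pp} with $H=x^Th(u)x$, where the traceless part $\hat h$ of $h$ is non-zero.

Equation \eqref{eq:H} now splits into
\begin{equation}\label{eq:h}
\alpha'=0,\qquad\beta''=h\beta,\qquad\gamma h'+2\gamma'h+[h,\Omega]=\half\gamma'''\bm1 ,
\end{equation}
with $c$ arbitrary. By transitivity some solution has $\gamma\neq0$, and \eqref{eq:reparam} allows us to take $\gamma=1$. Then $h=\mathrm e^{u\Omega}h_0\,\mathrm e^{-u\Omega}$, so $\tr\hat h^2$ is a non-zero constant. For any other solution, taking the trace of the last equation in \eqref{eq:h} against $\hat h$ gives $\gamma'=0$.

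Counting the parameters $\alpha,\beta,c,\gamma$ gives $\dim\fC=2d-1+\dim\mathfrak k$, where $\mathfrak k\subset\fso(d-2)$ is the common centraliser of the matrices $h(u)$. So $\dim\fC=c_d$ if and only if $\dim\mathfrak k=\dim\fso(d-3)$.

For $d=4$ this is automatic. For $d\geq5$, the centraliser of a non-scalar symmetric matrix has dimension at most $\dim\fso(d-3)$. Equality holds only for eigenvalue multiplicities $(1,d-3)$, and the centraliser then determines the eigenspaces. Hence the eigenspaces of $h(u)$ are constant, as are its eigenvalues. In both cases we obtain exactly the metrics \eqref{eq:PW}.

\end{document}
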